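# The optimal error in the discrete three circles theorem and its dependence on the random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a bounded factor, the best error term in the Lippner–Mangoubi three circles inequality for harmonic functions on $\mathbb Z^d$. For simple random walk in any fixed dimension $d\ge2$, with leading constant $C>1$, it is $n^{-1/2}2^{-\sqrt{32n\log C}}$. For general symmetric walks we find a phase transition governed by a fourth moment of the step. In particular, the error is $e^{-\Theta(\sqrt n)}$, $e^{-\Theta(n^{2/3})}$ or $e^{-\Theta(n)}$ for lazy simple random walk with holding probability below, equal to or above $1/2$, respectively. The main tool is a sharp monotonicity formula for a discrete frequency function.

## 1. Introduction

Let $d\ge2$, and let $\mu$ be a finitely supported symmetric probability measure whose support generates $\mathbb Z^d$. Put $S=\operatorname{supp}\mu\setminus\{0\}$, and let $B_n$ be the set of sums of at most $n$ elements of $S$. Write
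$$T_su(x)=u(x+s),\qquad D_s=T_s-1,\qquad \Delta=\sum_{s\in S}\mu_sD_s .$$
A complex function $u$ is *harmonic in $B_n$* if $\Delta u=0$ on $B_{n-1}$. Let $X_n=Y_1+\dots+Y_n$ be the walk with step law $\mu$, and put
$$Q(n)=Q_u(n)=\mathbb E|u(X_n)|^2 .$$

Fix integers $0<r_1<r_2<r_3$. Put $n_i=r_in$ and define $\theta$ by $r_2=r_1^{1-\theta}r_3^\theta$. The *optimal error* $\mathcal E(n,C)$ is the least $E\ge0$ such that
$$Q(n_2)\le C\,Q(n_1)^{1-\theta}Q(n_3)^\theta+E\,Q(n_3)\tag{1}$$
for all $u$ harmonic in $B_{n_3}$. Since $Q_u=Q_{\Re u}+Q_{\Im u}$, Hölder's inequality shows that restricting to real $u$ does not change $\mathcal E$.

### Previous results

Consider simple random walk and the radii $(1,2,4)$. Lippner and Mangoubi [LM15] proved that $Q$ is absolutely monotonic and deduced
$$\mathcal E\big(n,e^{n^{-2\varepsilon}/2}\big)\le 2^{-n^{1/2-\varepsilon}}\qquad(0\le\varepsilon\le\tfrac12,\ n>16).\tag{2}$$
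In [LM17] they proved their sharpness conjecture on $\mathbb Z^2$: for all $C,\varepsilon>0$, one has $\mathcal E(n,C)>2^{-n^{1/2+\varepsilon}}$ for infinitely many $n$. To my knowledge these are the best previous bounds in fixed dimension.

The behaviour at the critical exponent $1/2$ is left open in [LM15, Remark 1.15]. The introduction of [LM17] asks how the optimal error depends on the walk. It also records Malinnikova's suggestion that the error may be universal.

Other discrete three balls inequalities [GM14, FRRS21, BLMS22] use spatial norms and do not insist on the exact exponent $\theta$. That is a different problem, since any slack in the radii already makes the error exponentially small [LM15, Theorem 1.16].

### New results

Throughout, $A$, $c$ and implied constants are positive and depend only on $\mu$, the radii and objects declared fixed. They never depend on $u$ or $n$. Estimates of $\mathcal E$ are asserted for all sufficiently large $n$. Logarithms are natural.

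**Theorem 1.** Consider simple random walk on $\mathbb Z^d$, $d\ge2$, and the radii $(1,2,4)$. For every fixed $C>1$,
$$\mathcal E(n,C)\asymp n^{-1/2}\,2^{-\sqrt{32\,n\log C}} .$$
Moreover, uniformly in $0\le\varepsilon\le\frac12$,
$$\mathcal E\big(n,e^{n^{-2\varepsilon}/2}\big)\asymp n^{-1/2-\varepsilon}\,2^{-4n^{1/2-\varepsilon}} .$$

Thus the error in (2) can be replaced by its fourth power times $An^{-1/2-\varepsilon}$, and this is optimal up to the value of $A$.

For a general walk with step $Y$, define
$$\rho=\min\big\{\mathbb E|\xi\cdot Y|^4:\ \xi\in\mathbb C^d,\ \mathbb E|\xi\cdot Y|^2=1,\ \mathbb E(\xi\cdot Y)^2=0\big\}.$$
The constraint set is compact, and it is nonempty because $d\ge2$. Put
$$\lambda=\frac{r_3}{r_2},\qquad \Gamma_p=\frac{1-\theta}{r_1^p}+\frac{\theta}{r_3^p}-\frac1{r_2^p},\qquad \gamma=\frac{2-\rho}{4}\,\Gamma_1 .$$
By the AM–GM inequality, $\Gamma_1,\Gamma_2>0$.

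**Theorem 2.**

(a) Let $\rho<2$ and fix $L>0$. Uniformly for $1\le\kappa\le L\sqrt n$,
$$\mathcal E\big(n,e^{\gamma\kappa^2/n}\big)\asymp\frac{\kappa}{n}\,\lambda^{-\kappa}.$$

(b) Let $\rho=2$ and fix $C>1$. Then $\mathcal E(n,C)\le e^{-cn^{2/3}}$. For the standard lazy walk, with $\mu_0=\frac12$ and $\mu_{\pm e_j}=\frac1{4d}$, also $\mathcal E(n,C)\ge e^{-An^{2/3}}$.

(c) Let $\rho>2$. Then $e^{-An}\le\mathcal E(n,C)\le e^{-cn}$ for all $C\ge1+A/n$.

We do not claim a matching lower bound for other walks with $\rho=2$.

Simple random walk with holding probability $h$ has $\rho=1/(1-h)$. Indeed, Cauchy–Schwarz gives $\rho\ge1/(1-h)$, with equality when $\xi_j$ is proportional to $e^{\pi ij/d}$. This gives the three regimes in the abstract. These walks all have the same harmonic functions, so the error is not universal even among the inequalities (1).

For $h=0$ and the radii $(1,2,4)$ we have $\gamma=1/32$. Theorem 1 is then Theorem 2(a) with $\kappa=\sqrt{32n\log C}$ and with $\kappa=4n^{1/2-\varepsilon}$.

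Absolute monotonicity alone cannot give Theorem 1 (see §7). The additional input concerns the *frequency*
$$N(n)=n\,\frac{Q(n)-Q(n-1)}{Q(n)} .$$
This is a discrete analogue of the frequencies of Almgren and Poon. A different discrete Almgren formula, on distance spheres, appears in [SS23].

**Theorem 3.** Let $n\ge2$, and let $u$ be harmonic in $B_n$ with $Q(n-1)>0$. Put $k=N(n)$. Then $N(n)\ge N(n-1)$, and
$$N(n)-N(n-1)\ge\frac{\rho}{4}\,\frac{k^2}{n^2}-A\Big(\frac{k}{n^2}+\frac{k^3}{n^3}\Big).$$
For every $\mu$, the constant $\rho/4$ is best possible.

## 2. The frequency increment as a variance

Let $u$ be harmonic in $B_n$ with $Q(n)>0$, and extend it by zero outside $B_n$. For any function $f$, put
$$a_j(f)=\sum_{s_1,\dots,s_j\in S}\mu_{s_1}\cdots\mu_{s_j}\,|D_{s_1}\cdots D_{s_j}f(0)|^2,\qquad a_j=a_j(u).$$
Expanding $\prod_i(1+D_{Y_i})$ gives the Hoeffding decomposition
$$F:=u(X_n)=\sum_{I\subset\{1,\dots,n\}}F_I,\qquad F_I=\Big(\prod_{i\in I}D_{Y_i}\Big)u(0).$$
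By harmonicity, $F_I$ has mean zero in each variable $Y_i$ with $i\in I$. The $F_I$ are therefore orthogonal, and we recover the formula of [LM15]:
$$Q(m)=\sum_j\binom mj a_j\qquad(0\le m\le n).\tag{3}$$
In particular, $Q$ is nondecreasing.

Let $K$ be a random variable with $\mathbb P(K=j)=\binom nja_j/Q(n)$. By (3),
$$\mathbb E(n-K)=n\frac{Q(n-1)}{Q(n)},\qquad \mathbb E(n-K)(n-K-1)=n(n-1)\frac{Q(n-2)}{Q(n)} .$$
Hence $k:=\mathbb EK=N(n)$. If $Q(n-1)>0$, then $k<n$ and
$$V:=\operatorname{Var}K=(n-k)\big(N(n)-N(n-1)\big).\tag{4}$$
This proves that $N$ is nondecreasing.

It remains to bound $V$ from below. For bounded $n$ the inequality of Theorem 3 follows by enlarging $A$, so we take $n$ large. Through the end of §4 we normalize $Q(n)=1$ and write
$$M_m=\mathbb E(K/n)^m,\qquad \eta=\frac{k}{n^2}+\sqrt{M_2M_4}.$$
Note that $M_3\le\eta$ and $M_2/n\le\eta$.

Let $P=\sum_xp_xT_x$ be a finite sum. We say that $P$ has *range $b$* if $p$ is supported in $B_b$. We say that it has *order $m$* if its symbol $\sum_xp_xe^{\xi\cdot x}$ is $O(|\xi|^m)$ at $0$.

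**Lemma 4.** If $P$ is a fixed operator of order $m$ and range $b$, then $Q_{Pu}(n-b)\le AM_m$.

*Proof.* Since $Pu$ is harmonic in $B_{n-b}$, we have $Q_{Pu}(n-b)=\sum_j\binom{n-b}{j}a_j(Pu)$. If $D^\alpha$ is a monomial of degree $i$ in the $D_s$, then $a_j(D^\alpha u)\le Aa_{j+i}$.

As a Laurent polynomial, $P$ lies in the $m$-th power of the maximal ideal at $(1,\dots,1)$. Every translation is a product of operators $1+D_s$. So $P$ is a polynomial in the $D_s$ whose monomials have degrees $i\ge m$. For each of these finitely many $i$, for $j\le n/2$ and for $n$ large,
$$\binom{n-b}{j}\le\binom nj\le\Big(\frac{4(j+i)}{n}\Big)^i\binom n{j+i}\le A\Big(\frac{j+i}{n}\Big)^m\binom n{j+i}.$$

For $n/2<j\le n-b$, write $P$ instead as a polynomial of degree at most $b$ in the $D_s$. For $0\le i\le b$,
$$\binom{n-b}{j}\le\binom n{j+i}\le 2^m\Big(\frac{j+i}{n}\Big)^m\binom n{j+i}.$$
In both cases, multiply by $a_{j+i}$ and sum. ∎

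## 3. A lower bound for the variance

Put
$$\Lambda_s=D_s+D_{-s}=-D_sD_{-s},\qquad v_s=\Lambda_su,\qquad H=\sum_{s\in S}\mu_sQ_{v_s}(n-2).$$
Then $v_s=v_{-s}$, and $\sum_s\mu_sv_s=0$ on $B_{n-1}$.

**Lemma 5.** $V\ge\frac n4(H-A\eta)$.

*Proof.* We use a test function, as in the Cramér–Rao inequality. For $t\in S\cup\{0\}$, let $\nu_t$ be the number of steps equal to $t$. Regard $X=\sum_t\nu_tt$ and
$$F=u(X),\qquad W=\sum_{t\in S\cup\{0\}}\nu_t\,u(X-t),\qquad G=\sum_{s\in S}\frac{\nu_s\nu_{-s}}{\mu_s}\,v_s(X)$$
as functions of the vector $\nu$. Write $\mathbb E_m$ for expectation over a walk with $m$ steps.

Averaging $F$ over $Y_i$ gives $u(X_n-Y_i)$. Summing over $i$ shows that $W=\sum_I(n-|I|)F_I$. Therefore
$$\mathbb E_n|W-(n-k)F|^2=V.\tag{5}$$

Let $\nu^s$ be obtained from $\nu$ by adding one step $s$ and one step $-s$. This does not change $X$. For every function $\Phi$,
$$\mathbb E_n[\nu_s\nu_{-s}\Phi(\nu)]=n(n-1)\mu_s^2\,\mathbb E_{n-2}\Phi(\nu^s).$$
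Since $\sum_s\mu_sv_s=0$, it follows that
$$\mathbb E_n[\bar G\Phi]=n(n-1)\,\mathbb E_{n-2}\sum_s\mu_s\overline{v_s(X)}\,\big(\Phi(\nu^s)-\Phi(\nu)\big).$$
For $\Phi=F$, $W$ and $G$, the difference in parentheses is respectively
$$0,\qquad v_s(X)+2u(X),\qquad 2(\nu_s+\nu_{-s}+1)v_s(X)/\mu_s.$$
Hence
$$\mathbb E_n\bar GF=0,\qquad \mathbb E_n\bar GW=n(n-1)H,\tag{6}$$
and
$$\mathbb E_n|G|^2=2n(n-1)\sum_s\mathbb E_{n-2}\big[(\nu_s+\nu_{-s}+1)|v_s(X)|^2\big].$$

By exchangeability of the steps,
$$\begin{aligned}
\mathbb E_{n-2}\big[(\nu_s+\nu_{-s})|v_s(X)|^2\big]
&=(n-2)\mu_s\,\mathbb E_{n-3}\big[|v_s(X+s)|^2+|v_s(X-s)|^2\big]\\
&=(n-2)\mu_s\,\mathbb E_{n-3}\big[2|v_s|^2+2\Re(\bar v_s\Lambda_sv_s)+|D_sv_s|^2+|D_{-s}v_s|^2\big](X).
\end{aligned}$$
The operators $\Lambda_s$, $D_{\pm s}\Lambda_s$ and $\Lambda_s^2$ have orders $2$, $3$ and $4$, and all have range $2$. Use Lemma 4, Cauchy–Schwarz and the monotonicity of growth functions to obtain
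$$\mathbb E_n|G|^2\le2n(n-1)\Big[(n-2)\big(2H+A\sqrt{M_2M_4}+AM_3\big)+AM_2\Big]\le4n(n-1)^2(H+A\eta).$$
We may assume $H>0$. By (5), (6) and Cauchy–Schwarz,
$$V\ge\frac n4\,\frac{H^2}{H+A\eta}\ge\frac n4(H-A\eta).\qquad∎$$

## 4. The constant $\rho$

We next prove that $H\ge\rho k^2/n^2-A\eta$.

Let $\mathcal H=\mathbb C^S$ with inner product $\langle z,z'\rangle=\sum_s\mu_sz_s\bar z'_s$, and put $[z,z']=\sum_s\mu_sz_sz'_s$. We view a symmetric tensor $\tau\in\mathcal H^{\otimes j}$ as a symmetric function on $S^j$. For a homogeneous polynomial $p(z)$ of degree $i\le j$, define $p\cdot\tau\in\mathcal H^{\otimes(j-i)}$ by linear extension of
$$(z_{t_1}\cdots z_{t_i})\cdot\tau=\tau(t_1,\dots,t_i,\,\cdot\,).$$

The next lemma is a form of the finite quantum de Finetti theorem of Christandl, König, Mitchison and Renner [CKMR07]; see also [LNR15]. We include a proof.

**Lemma 6.** For each symmetric unit tensor $\tau\in\mathcal H^{\otimes j}$ there is a probability measure $\omega$ on the unit sphere of $\mathcal H$ with the following properties. For fixed homogeneous polynomials $p,p'$ of the same degree $i\le j$, and any fixed polynomial $f(z,\bar z)$,
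$$\int p\,\overline{p'}\,d\omega=\langle p\cdot\tau,p'\cdot\tau\rangle+O(1/j),\qquad \Big|\int fp\,d\omega\Big|\le A\big(\|p\cdot\tau\|+1/j\big).$$
The constants do not depend on $j$ or $\tau$.

*Proof.* Let $\Pi_j$ be the projection onto symmetric tensors. Its rank is $d_j=\binom{j+|S|-1}{j}$. By Schur's lemma, $\Pi_j/d_j$ is the average of the projections onto $z^{\otimes j}$ under the uniform probability measure $dz$ on the sphere. So $d\omega=d_j|\langle z^{\otimes j},\tau\rangle|^2dz$ is a probability measure.

Write $p(z)=\langle z^{\otimes i},\hat p\rangle$ with $\hat p$ symmetric. Then
$$\int|p|^2d\omega=\frac{d_j}{d_{j+i}}\,\big\langle\Pi_{j+i}(\tau\otimes\hat p),\,\tau\otimes\hat p\big\rangle .$$
The projection $\Pi_{j+i}$ is the average of all permutations of the positions. All but a fraction $O(1/j)$ of them move the last $i$ positions to a disjoint set, and each such permutation contributes $\|p\cdot\tau\|^2$. Each of the others contributes at most $\|\hat p\|^2$ in modulus. Since $d_j/d_{j+i}=1+O(1/j)$, polarization gives the first claim.

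For the second claim, take $f=z^\alpha\bar z^\beta$. Since $\omega$ is invariant under multiplication by phases, the integral vanishes unless $|\beta|=|\alpha|+i$. If $j<|\beta|$, the bound is trivial. Otherwise apply the first claim and $\|(z^\alpha p)\cdot\tau\|\le A\|p\cdot\tau\|$. ∎

Decompose $z\in\mathcal H$ orthogonally as $z=z^++\ell+w$. Here $z^+$ is even in $s$, $\ell$ is linear (that is, $\ell_s=\xi\cdot s$), and $w$ is odd and orthogonal to the linear functions. The three subspaces are closed under conjugation, so they are also orthogonal for $[\cdot,\cdot]$. Put $z^-=\ell+w$ and $q(z)=[z^-,z^-]$. Thus $z_s^+$ and $w_s$ are linear forms in $z$, and $q$ is a quadratic form.

**Lemma 7.** For $j\ge2$ and every symmetric unit tensor $\tau\in\mathcal H^{\otimes j}$,
$$\sum_s\mu_s\|(z_sz_{-s})\cdot\tau\|^2\ge\rho-A\Big(\frac1j+\sum_s\|z_s^+\cdot\tau\|^2+\sum_s\|w_s\cdot\tau\|+\|q\cdot\tau\|\Big).$$

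*Proof.* Let $\Psi(z)=\sum_s\mu_s|z_sz_{-s}|^2-\rho\|z\|^4$. By the definition of $\rho$, we have $\Psi(y)\ge0$ for linear $y$ with $[y,y]=0$. We claim that every linear $y$ satisfies
$$\Psi(y)\ge-A\,|[y,y]|\,\|y\|^2.\tag{7}$$
By scaling and a phase change, assume $\|y\|=1$ and $[y,y]\ge0$. Then $y=y_1+iy_2$ with $y_1,y_2$ real and orthogonal, and $[y,y]=\|y_1\|^2-\|y_2\|^2$. Shrinking $y_1$ to length $\|y_2\|$ moves $y$ by at most $[y,y]$ and makes $[y,y]$ vanish. Since $\Psi$ is Lipschitz on the unit ball, (7) follows.

Now let $\|z\|=1$ and take $y=\ell-\frac12q\bar\ell$. Then
$$[y,y]=q\,(1-\|\ell\|^2)-[w,w]+\tfrac14q^2[\bar\ell,\bar\ell]=O\big(\|z^+\|^2+\|w\|^2+|q|^2\big).$$
Also $\Psi$ is even in $z^+$, so $\Psi(z)\ge\Psi(z^-)-A\|z^+\|^2$. Together with (7), this gives on the unit sphere
$$\Psi(z)\ge J(z)-A\|z^+\|^2,\qquad J=\Psi(z^-)-\Psi(y)-A\big(\|w\|^2+|q|^2\big).$$
Since $z^--y=w+\frac12q\bar\ell$, the polynomial $J$ lies in the ideal of $\mathbb C[z,\bar z]$ generated by the $w_s$, $q$ and their conjugates. Integrate against $\omega$ and apply Lemma 6. ∎

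**Lemma 8.** $H\ge\rho k^2/n^2-A\eta$.

*Proof.* For $0\le j\le n-2$, let $\tau(s_1,\dots,s_{j+2})=D_{s_1}\cdots D_{s_{j+2}}u(0)$. Then $\|\tau\|^2=a_{j+2}$. Write $p(D)$ for the result of substituting $z_s=D_s$ in $p$. We have
$$\|p\cdot\tau\|^2=a_j(p(D)u)\ \ \text{if }\deg p=2,\qquad \|p\cdot\tau\|^2=\sum_t\mu_t\,a_j(D_tp(D)u)\ \ \text{if }\deg p=1 .$$
The operators that occur in the error terms of Lemma 7 are as follows.

- $z_s^+(D)=\Lambda_s/2$ has order $2$.
- $w_s(D)$ has order $3$. Its symbol is $w_s$ evaluated on the function $t\mapsto e^{\xi\cdot t}-1$, and $w_s$ kills both linear and even functions.
- $q(D)=2\Delta+\frac14\sum_s\mu_s\Lambda_s^2$. On $u$ it acts as its second term, which has order $4$.

So there are fixed finite families $\mathcal P_3$ and $\mathcal P_4$ of operators of range $2$, of orders $3$ and $4$ respectively, for which Lemma 7 and homogeneity give
$$\sum_s\mu_sa_j(v_s)\ge\rho\,a_{j+2}-A\Big(\frac{a_{j+2}}{j+2}+\sum_{P\in\mathcal P_3}a_j(Pu)+\sum_{P\in\mathcal P_4}\sqrt{a_{j+2}\,a_j(Pu)}\Big).$$
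Multiply by $\binom{n-2}{j}$ and sum over $j$. We have
$$\frac{k^2-k}{n^2}\le\sum_j\binom{n-2}ja_{j+2}=\frac{\mathbb EK(K-1)}{n(n-1)}\le M_2,\qquad \sum_j\binom{n-2}j\frac{a_{j+2}}{j+2}\le\frac{k}{n^2}.$$
By Lemma 4 and Cauchy–Schwarz, the remaining error terms total at most $A(M_3+\sqrt{M_2M_4})$. ∎

**Proof of the inequality in Theorem 3.** By (4), it suffices to show that
$$V\ge\frac\rho4\frac{k^2}{n}-A\Big(\frac kn+\frac{k^3}{n^2}\Big).\tag{8}$$
We may assume $V\le\rho k^2/(4n)$. Then $\mathbb EK^2\le Ak^2$. Since $|K-k|\le n$, we also have
$$\mathbb EK^4\le8k^4+8n^2V\le A(k^4+nk^2).$$
Therefore
$$n\eta\le A\Big(\frac kn+\frac{k^3}{n^2}+\frac{k^2}{n^{3/2}}\Big).$$
The last term is the geometric mean of the first two. Lemmas 5 and 8 now give (8). Optimality of $\rho/4$ is proved in §6. ∎

## 5. Upper bounds in Theorem 2

Let $u$ be harmonic in $B_{n_3}$ with $Q(n_2)>0$. Put
$$R=\frac{Q(n_2)}{Q(n_1)^{1-\theta}Q(n_3)^\theta}\in(0,\infty].$$
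The least error for which $u$ satisfies (1) is
$$E_u=\frac{Q(n_2)}{Q(n_3)}\Big(1-\frac CR\Big)_+.\tag{9}$$
In this section $k=N(n_2)$. By monotonicity of $N$,
$$\frac{Q(n_2)}{Q(n_3)}=\prod_{n_2<m\le n_3}\Big(1-\frac{N(m)}m\Big)\le e^{-k(\log\lambda-1/n_2)}\le e\lambda^{-k}.\tag{10}$$

**Proposition 9.** If $k\le cn$, then
$$\log R\le\gamma\frac{k^2}{n}+A\alpha,\qquad\text{where }\ \alpha=\frac kn+\frac{k^3}{n^2}.$$

*Proof.* If $Q(m)>0$ and $N(m)<m$, then $Q(m-1)>0$. So downward induction gives $Q(m)>0$ and $N(m)\le k$ for $n_1\le m\le n_2$. Put
$$f(m)=k+\frac\rho4k^2\Big(\frac1{n_2}-\frac1m\Big).$$
We claim that
$$N(m)\le f(m)+A\alpha\quad(n_1\le m\le n_2),\qquad N(m)\ge f(m)-A\alpha\quad(n_2\le m\le n_3).\tag{11}$$
If $|N(m)-k|\ge\rho k^2/n$, this follows from monotonicity. Otherwise $N(l)=k+O(k^2/n)$ for all $l$ between $m$ and $n_2$. For the increments in this interval, Theorem 3 then gives
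$$N(l)-N(l-1)\ge\frac\rho4k^2\Big(\frac1{l-1}-\frac1l\Big)-\frac{A\alpha}{n}.$$
Summing proves (11).

Define
$$g(m)=\Big(k+\frac{\rho k^2}{4n_2}\Big)\log m-\frac{2-\rho}{4}\,\frac{k^2}{m}.$$
For $c$ small, Taylor expansion gives
$$-\log\Big(1-\frac{f(m)\pm A\alpha}{m}\Big)=\frac{f(m)}m+\frac{k^2}{2m^2}+O\Big(\frac\alpha n\Big)=g(m)-g(m-1)+O\Big(\frac\alpha n\Big).$$
The quantity $\log\frac{Q(m)}{Q(m-1)}=-\log(1-N(m)/m)$ increases with $N(m)$. So (11) yields
$$\log R=(1-\theta)\log\frac{Q(n_2)}{Q(n_1)}-\theta\log\frac{Q(n_3)}{Q(n_2)}\le g(n_2)-(1-\theta)g(n_1)-\theta g(n_3)+A\alpha .$$
The logarithmic terms of $g$ cancel, leaving $\gamma k^2/n+A\alpha$. ∎

**Case (a).** If $k\ge(L+1)\sqrt n$, then (10) gives $E_u\le e\lambda^{-\kappa-\sqrt n}\le A\lambda^{-\kappa}/n$.

Otherwise $\alpha\le Ak/n$. Proposition 9 gives, for some constant $A_1$,
$$1-\frac CR\le\log\frac RC\le\frac\gamma n\big((k+A_1)^2-\kappa^2\big).$$
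Put $y=k+A_1-\kappa$. If $y\le0$, then $E_u=0$. If $y>0$, then
$$E_u\le A\lambda^{-\kappa-y}\,\frac{2\kappa y+y^2}{n}\le A\frac\kappa n\lambda^{-\kappa}.$$

**Case (b).** Here $\gamma=0$. If $k\le c_1n^{2/3}$ with $c_1$ small, then $R\le C$ and $E_u=0$. For larger $k$, use (10).

**Case (c).** Here $\gamma<0$. If $k\le c_1n$ with $c_1$ small, then
$$\log R\le\frac{Ak-|\gamma|k^2/2}{n}\le\frac{A'}{n}.$$
So $E_u=0$ whenever $C\ge1+2A'/n$. For larger $k$, use (10). ∎

## 6. Lower bounds in Theorem 2

### Extremal polynomials

We use the classical device of taking Taylor coefficients of discrete exponentials. The parameter is normalized as a Bochner coordinate.

Let $\xi_0$ attain $\rho$ and put $\ell=\xi_0\cdot Y$. The function
$$\Phi(x,y)=x^{-2}\big(\mathbb E\cosh(x(\ell+y\bar\ell))-1\big)$$
is entire and even in $x$, and $\Phi(0,y)=y$. By the implicit function theorem there is an even analytic germ $y(x)$ with $y(0)=0$ and $\Phi(x,y(x))=0$. Thus $\xi=x(\xi_0+y(x)\bar\xi_0)$ satisfies $\mathbb Ee^{\xi\cdot Y}=1$.

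The function $\zeta=\mathbb E[\bar\ell e^{\xi\cdot Y}]=x+O(x^3)$ is odd in $x$. Using it as the parameter, we get an odd analytic germ $\xi(\zeta)=\zeta\xi_0+O(\zeta^3)$ with
$$e^{\xi(\zeta)\cdot Y}=1+\zeta\ell+\sum_{j\ge2}\zeta^jg_j .$$
Here $g_2=\ell^2/2$. Each $g_j$ has parity $(-1)^j$ in $Y$ and is orthogonal to $1$ and $\ell$ in $L^2(\mu)$.

Let $u_k(x)$ be the coefficient of $\zeta^k$ in $e^{\xi(\zeta)\cdot x}$. It is a harmonic polynomial. By independence of the steps, $Q_{u_k}(m)$ is the coefficient of $(\zeta\zeta')^k$ in $\mathcal K^m$, where
$$\mathcal K=1+\zeta\zeta'+\sum_{i,j\ge2}\langle g_i,g_j\rangle\,\zeta^i\zeta'^j .$$
Put $t=\zeta\zeta'$. The terms with $i+j$ odd vanish, and $\|g_2\|^2=\rho/4$. So for small $|\zeta|=|\zeta'|$,
$$\log\mathcal K=t-\sigma t^p+O(|t|^{p+1})\tag{12}$$
with $p=2$ and $\sigma=(2-\rho)/4$.

For the standard lazy walk we need the next term. Take $(\xi_0)_j=\sqrt2\,e^{\pi ij/d}$, so that $|\ell|^2\in\{0,2\}$. Write
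$$\xi(\zeta)\cdot Y=\zeta\ell+\zeta^3(a\ell+b\bar\ell)+O(\zeta^5).$$
Then $g_3=\ell^3/6+a\ell+b\bar\ell$. Since $\mathbb E\ell^3\bar\ell=2\mathbb E\ell^2=0$, the condition $g_3\perp\ell$ gives $a=0$. Next, $g_4=\ell^4/24+b|\ell|^2$, so $g_4\perp1$ gives $b=-\mathbb E\ell^4/24$. Also $\langle g_4,g_2\rangle=0$, because it is a linear combination of $\mathbb E\ell^2$ and $\mathbb E\bar\ell^2$.

- If $d\ge3$, then $\mathbb E\ell^4=0$, so $\|g_3\|^2=\mathbb E|\ell|^6/36=1/9$.
- If $d=2$, then $\ell^3=2\bar\ell$ and $b=-1/12$, so $g_3=\bar\ell/4$ and $\|g_3\|^2=1/16$.

Thus $\mathcal K=1+t+t^2/2+\|g_3\|^2t^3+O(|t|^4)$. For this walk, (12) therefore holds with $p=3$ and $\sigma=\frac16-\|g_3\|^2>0$.

**Lemma 10.** Suppose (12) holds with $p\in\{2,3\}$, and fix $L'$. For $m$ large and $k\ge1$ with $k^p\le L'm^{p-1}$,
$$Q_{u_k}(m)=\frac{m^k}{k!}\exp\Big(-\sigma\frac{k^p}{m^{p-1}}+O\Big(\frac km\Big)\Big).$$

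*Proof.* On the torus $|\zeta|=|\zeta'|=\sqrt{k/m}$ we have $m|t|^p\le L'$. Hence
$$\mathcal K^m=e^{mt}\big(e^{-\sigma mt^p}+O(k/m)\big).$$
By Cauchy's formula and Stirling's formula, the error contributes to the coefficient at most
$$A\frac km\Big(\frac mk\Big)^k\int_{-\pi}^{\pi}e^{k\cos\phi}\,d\phi\le A\frac km\,\frac{m^k}{k!}.$$
Write $(k)_l=k(k-1)\cdots(k-l+1)$. The coefficient of $t^k$ in $e^{mt-\sigma mt^p}$ is
$$\frac{m^k}{k!}\sum_{i\ge0}\frac{(-\sigma)^i}{i!}\,\frac{(k)_{pi}}{m^{(p-1)i}} .$$
Since $0\le k^l-(k)_l\le l^2k^{l-1}$, the sum equals $e^{-\sigma k^p/m^{p-1}}+O((k/m)^{p-1})$. The exponential is bounded above and below by positive constants, and the lemma follows. ∎

Consequently, for $u=u_k$ with $k^p=O(n^{p-1})$,
$$\frac{Q(n_2)}{Q(n_3)}\asymp\lambda^{-k},\qquad \log R=\sigma\,\Gamma_{p-1}\frac{k^p}{n^{p-1}}+O\Big(\frac kn\Big).\tag{13}$$

**Case (a).** Take $p=2$ and $k=\lceil\kappa\rceil+k_0$, where $k_0$ is a large fixed integer. For $n$ large we have $k\le(L+1)\sqrt n$, so the constants in (13) do not depend on $k_0$. Then
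$$\log\frac RC\ge\frac{\gamma(k^2-\kappa^2)-Ak}{n}\ge\frac{(\gamma k_0-A)k}{n}\ge\frac\kappa n .$$
By (9) and (13), $E_{u_k}\ge c(\kappa/n)\lambda^{-\kappa}$.

**Case (b).** For the standard lazy walk, take $p=3$ and $k=\lfloor A_2n^{2/3}\rfloor$, where $\sigma\Gamma_2A_2^3>\log(2C)$. Then $R\ge2C$ for $n$ large, so $E_{u_k}\ge c\lambda^{-k}$.

**Optimality in Theorem 3.** Take $u_k$ with $k=\lfloor\sqrt n\rfloor$ and $p=2$, and write $k'=N(n_2)$. By (10) and (13), $k'\le k+O(1)$. Monotonicity gives
$$\frac{Q(n_1)}{Q(n_2)}\ge\prod_{n_1<m\le n_2}\Big(1-\frac{k'}m\Big)\ge c\,(r_1/r_2)^{k'} ,$$
so Lemma 10 gives $k'\ge k-O(1)$.

Suppose Theorem 3 held with some $\rho'>\rho$. The proof of Proposition 9 would then give $\log R\le(2-\rho')\Gamma_1/4+o(1)$. This contradicts (13), which gives $\log R=(2-\rho)\Gamma_1/4+o(1)$.

### Case (c): a harmonic function vanishing on a half-space

We show that $\mathcal E(n,C)\ge e^{-An}$ for every $\mu$ and every $C$.

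Let $v$ be a vertex of the convex hull of $S$. The operator $\Delta$ is convolution with
$$\mu-\delta_0=\mu_v\,\delta_{-v}*(\delta_0-\chi_v),$$
where $\chi_v$ is supported in $\{v-s:\ s\in S\cup\{0\},\ s\ne v\}$. Some linear functional $h_v$ is at least $1$ on this set. Define
$$G_v=\mu_v^{-1}\,\delta_v*\sum_{j\ge0}\chi_v^{*j}.$$
At a point $x$, only the terms with $j\le h_v(x-v)$ contribute. Hence
$$\Delta G_v=\delta_0,\qquad |G_v(x)|\le e^{A(1+|x|)},\qquad G_v(v)=\mu_v^{-1},$$
and $G_v$ vanishes at the other vertices.

Since $d\ge2$, there are distinct vertices $v,v'$ on a common facet $\{h=1\}$, where $h$ is linear and $h\le1$ on $S$. Both $G_v$ and $G_{v'}$ are supported in $\{h\ge1\}$. So
$$u(x)=(G_v-G_{v'})\big(x-(n_2-1)v\big)$$
is harmonic, vanishes on $\{h<n_2\}\supset B_{n_1}$, and satisfies $u(n_2v)=\mu_v^{-1}\ge1$. Thus
$$Q(n_1)=0,\qquad Q(n_2)\ge\mu_v^{n_2},\qquad Q(n_3)\le e^{An}.$$
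By (9), $E_u\ge e^{-An}$ after enlarging $A$. This completes the proofs of Theorems 1–3. ∎

## 7. Why absolute monotonicity is not enough

For $k^2=O(m)$, the absolutely monotonic sequence $\binom mk$ equals
$$\frac{m^k}{k!}\exp\Big(-\frac{k^2}{2m}+O\Big(\frac km\Big)\Big).$$
This is the formula of Lemma 10 with $p=2$ and $\rho$ replaced by $0$. For the radii $(1,2,4)$ and fixed $C>1$, the argument of §6, Case (a), shows that such sequences require an error of at least
$$c\,n^{-1/2}\,2^{-\sqrt{16\,n\log C}}.$$
So no argument using only absolute monotonicity can reach the constant $32$ in Theorem 1.

As observed in [LM15], $\binom mk$ is a multiple of $Q_u(m)$ for $u=x_1\cdots x_k$ when $d\ge k$. The exponent in Theorem 1 is thus the same in every fixed dimension, but the upper bound cannot hold uniformly in $d$.
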